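\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{ex}[teo]{Example}

\def\<{\langle}
\def\>{\rangle}
\def\e{\varepsilon}
\def\f{\varphi}
\def\F{\Phi}
\def\s{\sigma}
\def\C{{\mathbb C}}
\def\A{{\mathcal A}}
\def\J{{\mathcal J}}
\def\M{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\tN{\widetilde{\mathcal N}}
\def\hA{\widehat{\mathcal A}}
\def\bK{{\mathbf K}}
\def\bL{{\mathbf L}}
\def\cc{{\mathfrak c}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ess}{ess}

\begin{document}
\title[Geometric criteria for ``compactness'']
{Geometric criteria for ``compactness'' of operators on
uncountably generated Hilbert $C^*$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F:\M\to\cN$ be an adjointable operator of Hilbert $C^*$-modules
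over $\A$, and let $B$ be the unit ball of $\M$. We extend Troitsky's
uniform structure from $\cN$ to $\cN\otimes_\A\A^{**}$ and prove that
$F$ is $\A$-compact if and only if $F(B)$ is relatively compact there.
This holds for all modules if $\A$ is separable or of type~I, and for
all algebras if $\cN$ has at most continuum many generators. We also
show that total boundedness of $F(B)$ suffices if $\cN$ has a frame,
standard or not. If $\A$ is both separable and of type~I, total
boundedness for another explicit system of seminorms suffices for
every $\cN$.
\end{abstract}

\maketitle

\section*{Introduction}

A Hilbert space operator is a norm limit of finite rank operators
exactly when the image of the unit ball is totally bounded, and exactly
when this image is relatively compact. For Hilbert $C^*$-modules the
norm cannot provide such a description, since the identity of any
unital $C^*$-algebra is a module map of rank one.

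After the first results of D.~Ke\v{c}ki\'c and Z.~Lazovi\'c \cite{KL1},
E.~Troitsky \cite{T} found a uniform structure for which an adjointable
operator $F:\M\to\cN$, with $\cN$ countably generated, is $\A$-compact
if and only if the image $F(B)$ of the unit ball is totally bounded.
Troitsky and D.~Fufaev \cite{TF} proved the necessity for all $\cN$ and
the sufficiency for modules with a \emph{standard} frame. For these
modules they also treated arbitrary subsets and non-adjointable
operators \cite{FT2}, and they studied stronger structures in
\cite{FT1}. A quantitative version for countably generated modules over
unital algebras is due to Ke\v{c}ki\'c and Lazovi\'c \cite{KL2}.

As far as we know, a standard frame is the weakest hypothesis under
which the criterion has been proved. It is restrictive: modules with no
frame at all exist over $C[0,1]$ \cite{Li}, and in fact over every
algebra that is not an algebra of compact operators \cite{AH}. Fufaev
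showed that the criterion can fail over commutative algebras
\cite{F1,F2}. Recently he proved that for some modules, such as
$C_0[0,\omega_1)$ over itself, \emph{no} system of seminorms describes
$\A$-compact operators by total boundedness \cite{F3}. The reason is
that total boundedness is decided by countable subsets.

Relative compactness is not decided by countable subsets, and we use it
to get past this obstruction. We keep Troitsky's pseudo-metrics, extend
them to $\tN=\cN\otimes_\A\A^{**}$, and prove that $F$ is $\A$-compact
if and only if $F(B)$ is relatively compact in $\tN$
(Theorem~\ref{teo:main}). Nothing is assumed about the modules if $\A$
is separable or of type~I. In particular, all the commutative
counterexamples are covered. Nothing is assumed about $\A$ if $\cN$ has
at most continuum many generators. We do not know whether the criterion
holds when all three assumptions fail.

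We also enlarge the class of modules for which total boundedness is
enough. Theorem~\ref{teo:pf} proves Troitsky's original criterion, with
an exact formula for the distance to the $\A$-compact operators, under a
hypothesis weaker than the existence of an arbitrary frame.
Theorem~\ref{teo:sep} gives a total boundedness criterion for all
modules over separable type~I algebras. Neither assumption on the
algebra can be omitted there, whatever seminorms are used.

\medskip
Section~\ref{sec:prelim} collects facts about representations of Hilbert
modules. In Section~\ref{sec:def} we give the definitions, state the
three theorems and prove their common easy half.
Sections~\ref{sec:pf} and~\ref{sec:sep} treat the two cases in which
total boundedness suffices. The main theorem is proved in
Section~\ref{sec:gen}.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{Dix,Ped} for $C^*$-algebras and to \cite{Lance} for
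Hilbert modules. Ideals are closed and two-sided. The submodule
\emph{generated} by a set is the closure of its $\A$-linear span. A
\emph{minimal projection} is a projection $p\ne0$ with $p\A p=\C p$. The
cardinality of the continuum is denoted by $\cc$.

The following is \cite[Proposition 2.2]{AAP}.

\begin{lem}\label{lem:exc}
For a pure state $\f$ on $\A$ there is a net of positive contractions
$a_\nu\in\A$ with $\f(a_\nu)=1$ and
$\|a_\nu ba_\nu-\f(b)a_\nu^2\|\to0$ for all $b\in\A$.
\end{lem}

Throughout, $\M$ and $\cN$ are Hilbert $\A$-modules, $B$ is the closed
unit ball of $\M$, and $F:\M\to\cN$ is adjointable. The space
$\bK(\M,\cN)$ of \emph{$\A$-compact} operators is the closed span of the
operators $\theta_{x,y}:z\mapsto x\<y,z\>$. We write $\bL^*(\cN)$ for
the $C^*$-algebra of adjointable operators on $\cN$ and $\bK(\cN)$ for
its ideal $\bK(\cN,\cN)$. Fix an approximate unit $(e_\lambda)$ of
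$\bK(\cN)$ consisting of positive contractions. Then $e_\lambda x\to x$
for $x\in\cN$, and
$$
\dist(F,\bK(\M,\cN))=\lim_\lambda\|(1-e_\lambda)F\|
=\inf_{e\in\bK(\cN)}\|(1-e)F\|.
$$
In particular, $F$ is $\A$-compact if and only if $FF^*$ is.

\begin{lem}\label{lem:gen}
Let $\cN^0\subset\cN$ be generated by at most $\kappa$ elements, where
$\kappa$ is infinite. There is an increasing net $(f_s)_{s\in\Sigma}$,
$|\Sigma|\le\kappa$, of positive contractions in $\bK(\cN)$ with images
in $\cN^0$, such that $f_sx\to x$ for all $x\in\cN^0$.
\end{lem}

\begin{proof}
For $s=(E,n)$, where $E$ is a finite set of generators and $n\ge1$, put
$h=\sum_{g\in E}\theta_{g,g}$ and $f_s=nh(1+nh)^{-1}$. For $g\in E$ we
have $\|(1-f_s)g\|^2\le\|(1-f_s)h(1-f_s)\|\le1/(4n)$.
\end{proof}

A non-degenerate representation $\s$ of $\A$ on $H_\s$ gives a Hilbert
space $\cN_\s=\cN\otimes_\s H_\s$. An element $x\in\cN$ gives the
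operator $x_\s:H_\s\to\cN_\s$, $\xi\mapsto x\otimes\xi$, and $F$ gives
$F_\s=F\otimes1$. We have
$$
x_\s^*y_\s=\s(\<x,y\>),\qquad (Fx)_\s=F_\s x_\s,\qquad
(\theta_{x,y})_\s=x_\s y_\s^*.
$$
If $\s$ is faithful, then $\|x_\s\|=\|x\|$ and $\|F_\s\|=\|F\|$. We
identify each point of the spectrum $\hA$ with a fixed irreducible
representation in its class. Recall that the open subsets of $\hA$ are
the spectra of ideals, and that $\s\mapsto\|\s(a)\|$ is lower
semicontinuous.

\begin{lem}\label{lem:kap}
Given contractions $v_\s:H_\s\to\M_\s$, $\s\in\hA$, there is a net
$u_\nu\in B$ such that $(u_\nu)_\s\to v_\s$ strongly for every
$\s\in\hA$.
\end{lem}

\begin{proof}
The algebra $\bK(\M\oplus\A)$ acts on $\M_\s\oplus H_\s$. An operator in
the commutant preserves $H_\s$ and is scalar there, so it is the same
scalar on all vectors $x_\s\xi$. Thus these representations are
irreducible. They are pairwise inequivalent, as their restrictions to
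$\A$ show. Hence their direct sum has strong closure
$\prod_\s\mathcal B(\M_\s\oplus H_\s)$. Apply Kaplansky's density
theorem to $(v_\s)$ and pass to the corner $\bK(\A,\M)\cong\M$.
\end{proof}

It follows that $\|F_\s\|=\sup_{u\in B}\|(Fu)_\s\|$ for $\s\in\hA$, so
the sets $\{\s\in\hA:\|F_\s\|>r\}$ are open. Also, if $\xi\in H_\s$ is a
unit vector with vector state $\f$, then $\{u_\s\xi:u\in B\}$ is dense
in the unit ball of $\M_\s$. Therefore
\begin{equation}\label{eq:sup}
\sup_{u\in B}|\f(\<x,Fu\>)|=\|F_\s^*x_\s\xi\|,\qquad x\in\cN.
\end{equation}

For an ideal $I\subset\A$, the quotient $\cN/\cN I$ is a Hilbert
$\A/I$-module. We denote by $x^I$ the class of $x\in\cN$, and by $R^I$
the operator induced by $R\in\bL^*(\cN)$. Then
$\|R^I\|=\sup\{\|R_\s\|:\s\in\hA,\ \s(I)=0\}$, and $\bK(\cN)$ maps onto
$\bK(\cN/\cN I)$. Hence
$$
\ess_I(R):=\dist\bigl(R^I,\bK(\cN/\cN I)\bigr)
=\lim_\lambda\|((1-e_\lambda)R)^I\|.
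$$
This is a $C^*$-seminorm in $R$, and it is non-increasing in $I$.

\section{Definitions and formulation of the main theorems}
\label{sec:def}

\begin{dfn}[\cite{T}]
A sequence $X=(x_i)$ in $\cN$ is \emph{admissible} if, for all
$x\in\cN$, the series $\sum_i\<x,x_i\>\<x_i,x\>$ converges in norm and
its sum is at most $\<x,x\>$. For such an $X$ and a sequence of states
$\F=(\f_k)$ put
\begin{equation}\label{eq:nu}
\nu_{X,\F}(z)^2=\sup_k\sum_{i\ge k}|\f_k(\<x_i,z\>)|^2 .
\end{equation}
A subset of $\cN$ is \emph{$(\cN,\cN)$-totally bounded} if it is totally
bounded for every pseudo-metric $d_{X,\F}(x,y)=\nu_{X,\F}(x-y)$.
\end{dfn}

Consider the Hilbert $\A^{**}$-module $\tN=\cN\otimes_\A\A^{**}$ (cf.\
\cite{Pas}). We write $xw$ for $x\otimes w$ and identify $x$ with
$x\otimes1$. Adjointable operators on $\cN$ extend to $\tN$, and
$\|z-e_\lambda z\|\to0$ for $z\in\tN$. States and representations of
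$\A$ are extended normally to $\A^{**}$. The rule
$(xw)_\s=x_\s\s(w)$ then defines $z_\s:H_\s\to\cN_\s$ for all $z\in\tN$,
and $y_\s^*z_\s=\s(\<y,z\>)$ for $y,z\in\tN$.

For admissible $X$ we have $\sum_{i\le m}\theta_{x_i,x_i}\le1$. Since
$|\f(a)|^2\le\f(a^*a)$ for a state $\f$, formula \eqref{eq:nu} defines a
seminorm on $\tN$ that is dominated by the norm.

\begin{dfn}
Let $\tau$ be the topology on $\tN$ given by all the seminorms
$\nu_{X,\F}$. Let $\tau_w$ be the topology given by the functionals
$z\mapsto\f(\<y,z\>)$, where $y\in\cN$ and $\f$ is a state on $\A$.
\end{dfn}

Both topologies are Hausdorff. Taking $X=(y,0,0,\dots)$ with
$\|y\|\le1$ shows that $\tau$ is finer than $\tau_w$.

\begin{teo}[Main Theorem]\label{teo:main}
Let $F:\M\to\cN$ be adjointable, and assume at least one of the
following:
\begin{enumerate}[\rm(i)]
\item $\A$ is separable;
\item $\A$ is of type~I;
\item $F(\M)$ lies in a submodule with at most $\cc$ generators (for
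example, $\M$ or $\cN$ has at most $\cc$ generators).
\end{enumerate}
Then $F$ is $\A$-compact if and only if $F(B)$ is relatively
$\tau$-compact in $\tN$. If $\A$ has no non-zero finite-dimensional
ideal, the same is true with $\tau_w$ in place of $\tau$.
\end{teo}

The image of an $\A$-compact operator lies in a countably generated
submodule. So, for arbitrary $\A$, $\M$ and $\cN$, the operator $F$ is
$\A$-compact if and only if (iii) holds and $F(B)$ is relatively
$\tau$-compact.

We turn to total boundedness. A family $(g_j)$ is a \emph{frame} in
$\cN$ if there are $C_1,C_2>0$ such that
\begin{equation}\label{eq:frame}
C_1\f(\<x,x\>)\le\sum_j\f(\<x,g_j\>\<g_j,x\>)\le C_2\f(\<x,x\>)
\end{equation}
for all $x\in\cN$ and all states $\f$ (see \cite{FL} and
\cite[Proposition 3.1]{Li}). It is \emph{standard} if
$\sum_j\<x,g_j\>\<g_j,x\>$ always converges in norm. Modules with a
frame but no standard frame are constructed in \cite{F2}.

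\begin{dfn}
A family $(g_j)$ in the unit ball of $\cN$ is \emph{point-finite} if the
set $\{j:\f(\<x,g_j\>\<g_j,x\>)>\e\}$ is finite for every $x\in\cN$,
every state $\f$ and every $\e>0$.
\end{dfn}

For bounded $Y\subset\cN$, let $\chi(Y)$ be the infimum of those $r$
such that, for every $(X,\F)$, finitely many $d_{X,\F}$-balls of radius
$r$ with centres in $\cN$ cover $Y$. Thus $\chi(Y)=0$ means that $Y$ is
$(\cN,\cN)$-totally bounded. Put
$$
\rho(Y)=\inf_{e\in\bK(\cN)}\,\sup_{y\in Y}\|y-ey\|.
$$
Then $\rho(F(B))=\dist(F,\bK(\M,\cN))$, and $\rho(Y)=0$ means that $Y$
is $\A$-precompact in the sense of \cite{FT2}.

\begin{teo}\label{teo:pf}
Let $\A$ be arbitrary.
\begin{enumerate}[\rm1)]
\item If $\cN$ is generated by a point-finite family, in particular if
$\cN$ has a frame, then $\chi(Y)=\rho(Y)$ for all bounded
$Y\subset\cN$.
\item If $F(\M)$ lies in a submodule generated by a point-finite family,
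then
$$
\chi(F(B))=\dist(F,\bK(\M,\cN)).
$$
In particular, such an $F$ is $\A$-compact if and only if $F(B)$ is
$(\cN,\cN)$-totally bounded.
\end{enumerate}
\end{teo}

Every countable family becomes point-finite after rescaling its members.
So the hypothesis of 2) is also necessary for $\A$-compactness.

The next definition is a module analogue of the one that leads to
limited sets in Banach spaces \cite{BD}.

\begin{dfn}
Let $X=(x_n)$ be a sequence in the unit ball of $\cN$ and $\F=(\f_n)$ a
sequence of states. The pair $(X,\F)$ is \emph{weakly admissible} if
$\f_n(\<x_n,x\>\<x,x_n\>)\to0$ for all $x\in\cN$. In this case put
$p_{X,\F}(z)=\sup_n|\f_n(\<x_n,z\>)|$ for $z\in\tN$.
\end{dfn}

\begin{teo}\label{teo:sep}
Let $\A$ be separable and of type~I, and let $\M$ and $\cN$ be
arbitrary. An adjointable operator $F:\M\to\cN$ is $\A$-compact if and
only if $F(B)$ is totally bounded for every seminorm $p_{X,\F}$.
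\end{teo}

Let $q$ be one of the seminorms $\nu_{X,\F}$ or $p_{X,\F}$. The
functionals $\f_n(\<x_n,\cdot\>)$ are dominated by $q$ and tend to zero
pointwise on $\cN$. Hence, if $Y\subset\cN$ is covered by finitely many
$q$-balls of radius $r$ with centres in $\cN$, then
\begin{equation}\label{eq:unif}
\limsup_n\,\sup_{y\in Y}|\f_n(\<x_n,y\>)|\le r.
\end{equation}

The easy half of all three theorems comes from the following statement.
Its proof splits off a finite-dimensional part, as in \cite{T,TF}.

\begin{prop}\label{prop:nec}
If $F$ is $\A$-compact, then $F(B)$ is relatively compact in $\tN$ for
the topology given by all $\nu_{X,\F}$ and all $p_{X,\F}$. In
particular, it is totally bounded for each of these seminorms.
\end{prop}

\begin{proof}
The topology is regular, so it suffices to show that $Fu$ converges
along any given ultrafilter on $B$. For $y\in\M$ let $w(y)\in\A^{**}$ be
the weak$^*$ limit of $\<y,u\>$. For a finite sum
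$G=\sum_j\theta_{a_j,y_j}$ put $z_G=\sum_ja_jw(y_j)\in\tN$. In the
universal representation $\s$ we have $(Gu)_\s\to(z_G)_\s$ in the weak
operator topology, and $\s$ is faithful on $\A^{**}$. So $z_G$ depends
only on $G$, and $\|z_G\|\le\|G\|$. Thus $G\mapsto z_G$ extends to a
linear contraction on $\bK(\M,\cN)$.

We claim that $Fu\to z_F$. The seminorms are dominated by the norm, so
we may assume $F=\theta_{x,y}$. Then $Fu-z_F=xw_u$, where $w_u\to0$
weak$^*$ and $\|w_u\|\le C:=2\|y\|$. For every $m$,
\begin{align*}
\nu_{X,\F}(xw_u)^2&\le\sum_{k\le i\le m}|\f_k(\<x_i,x\>w_u)|^2
+C^2\Bigl\|\sum_{i>m}\<x,x_i\>\<x_i,x\>\Bigr\|,\\
p_{X,\F}(xw_u)&\le\max_{i\le m}|\f_i(\<x_i,x\>w_u)|
+C\sup_{i>m}\f_i(\<x_i,x\>\<x,x_i\>)^{1/2}.
\end{align*}
In each line the last term is small for large $m$. For fixed $m$ the
first term tends to zero along the ultrafilter.
\end{proof}

\section{The case of a point-finite family of generators}\label{sec:pf}

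The argument of this section is a noncommutative version of the proof
that pseudocompact metacompact spaces are compact, due to Scott
\cite{Scott} and Watson \cite{Watson}.

\begin{lem}\label{lem:frame}
A frame generates $\cN$, and a suitable multiple of it is point-finite.
\end{lem}

\begin{proof}
Taking $x=g_j$ in \eqref{eq:frame} gives $\|g_j\|^2\le C_2$, and the
second assertion follows. Let $(f_s)$ be the net of Lemma~\ref{lem:gen}
for the submodule $\cN^0$ generated by the frame. Let $\f$ be a state,
with GNS representation $\s$ and cyclic vector $\xi$. The inequalities
$$
C_1\|\zeta\|^2\le\sum_j\|(g_j)_\s^*\zeta\|^2\le C_2\|\zeta\|^2
$$
hold on the dense set of vectors $\zeta=x_\s\xi$, hence on $\cN_\s$. So
the images of the $(g_j)_\s$ span a dense subspace, and $(f_s)_\s\to1$
strongly. Thus, for $x\in\cN$, the net $\<x,(1-f_s)x\>$ decreases to
zero at every state. By Dini's theorem on the compact space of positive
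functionals of norm at most one, it tends to zero in norm. Hence
$x=\lim f_sx\in\cN^0$.
\end{proof}

\begin{lem}\label{lem:loc}
Let $b_j\in\A$ be positive contractions such that $\{j:\f(b_j)>\eta\}$
is finite for every state $\f$ and every $\eta>0$. Let $b\ge0$,
$\|b\|>\delta>0$ and $\e>0$. Then there are a positive contraction
$a\in\A$ and a state $\f$ such that $\f(ab)>\delta$ and
$\|ab_ja\|\le\e$ for all but finitely many $j$.
\end{lem}

\begin{proof}
The set $V_0$ of pure states $\psi$ with $\psi(b)>\delta$ is non-empty
and open in the pure state space. We claim that there are a non-empty
open $V\subset V_0$ and a finite set $E$ with $\psi(b_j)\le\e$ for all
$\psi\in V$ and $j\notin E$. Otherwise we can choose distinct
$j_1,j_2,\dots$ for which all the sets
$V_n=\{\psi\in V_{n-1}:\psi(b_{j_n})>\e\}$ are non-empty. A weak$^*$
cluster point of a sequence $\psi_n\in V_n$ is then a positive
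functional that is at least $\e$ on every $b_{j_n}$, contrary to the
hypothesis.

Fix $\f\in V$. Choose a finite $D\subset\A$ and $\gamma>0$ such that $V$
contains every pure state that is $\gamma$-close to $\f$ on $D$. By
Lemma~\ref{lem:exc} there is a positive contraction $a$ with $\f(a)=1$
and $\|ada-\f(d)a^2\|<\gamma\e$ for $d\in D$. Then
$\f(ab)=\f(b)>\delta$.

Suppose that $\|ab_ja\|>\e$, and take a pure state $\psi$ with
$\psi(ab_ja)>\e$. Then $\psi(a^2)>\e$, so the pure state
$\psi'=\psi(a\,\cdot\,a)/\psi(a^2)$ is $\gamma$-close to $\f$ on $D$.
Thus $\psi'\in V$ and $\psi'(b_j)>\e$, which forces $j\in E$.
\end{proof}

\begin{lem}\label{lem:seq}
Let $\cN^0\subset\cN$ be generated by a point-finite family $(g_j)$. Let
$Y\subset\cN$ be bounded, $0<\delta<\rho(Y)$ and $\gamma>0$. Then there
are $c_n\in\cN$, $y_n\in Y$ and states $\f_n$ such that
\begin{enumerate}[\rm1)]
\item $|\f_n(\<c_n,y_n\>)|>\delta$ for all $n$;
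\item $\sum_{n\le m}\theta_{c_n,c_n}\le1+\gamma$ for all $m$;
\item $\sum_n\<x,c_n\>\<c_n,x\>$ converges in norm for all $x\in\cN^0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\e_n=4^{-n}\gamma$. We construct $c_n,y_n,\f_n$ and finite sets of
indices $E_n$ inductively, so that $\|c_n\|\le1$, item 1) holds, and
\begin{align}
\|\<c_m,c_n\>\|&\le\e_n\quad\text{if }m<n,\label{eq:a}\\
\|\<g_j,c_n\>\|&\le\e_n\quad\text{if }j\in E_1\cup\dots\cup E_{n-1}
\text{ or }j\notin E_n.\label{eq:b}
\end{align}
At step $n$ choose $e=e_\lambda$ such that $\|(1-e)x\|\le\e_n$ whenever
$x=c_m$ with $m<n$, or $x=g_j$ with $j\in E_1\cup\dots\cup E_{n-1}$.
Choose $y_n\in Y$ such that $v=(1-e)y_n$ has norm greater than $\delta$,
and put $c=(1-e)v/\|v\|$. The element $b=\<c,y_n\>=\<v,v\>/\|v\|$ is
positive and $\|b\|>\delta$.

Apply Lemma~\ref{lem:loc} to $b$, to $b_j=\<c,g_j\>\<g_j,c\>$ and to
$\e=\e_n^2$. It gives $a$, a state $\f_n$ and a finite exceptional set
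$E_n$. Put $c_n=ca$. Then $\<c_n,y_n\>=ab$,
$\|\<g_j,c_n\>\|^2=\|ab_ja\|$, and $\|\<x,c_n\>\|\le\|(1-e)x\|$ for all
$x$. This completes the step.

The norm of $\sum_{n\le m}\theta_{c_n,c_n}$ equals that of the Gram
matrix $(\<c_k,c_l\>)_{k,l\le m}$. By \eqref{eq:a} it is at most
$1+2\sum_n(n-1)\e_n<1+\gamma$, which gives 2). For fixed $j$, the
estimate in \eqref{eq:b} can fail only for the first $n$ with
$j\in E_n$. So $(\<c_n,x\>)_n\in\ell_2(\A)$ for $x=g_j$. By 2), the
elements $x$ with this property form a closed submodule, and 3) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:pf}]
For $e\in\bK(\cN)$ and bounded $Y$, the set $eY$ is $(\cN,\cN)$-totally
bounded by Proposition~\ref{prop:nec}. Since $\nu_{X,\F}\le\|\cdot\|$,
we always have $\chi(Y)\le\rho(Y)$.

1) Frames are covered by Lemma~\ref{lem:frame}. Apply
Lemma~\ref{lem:seq} with $\cN^0=\cN$. The sequence
$x_n=(1+\gamma)^{-1/2}c_n$ is admissible, so \eqref{eq:unif} gives
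$\chi(Y)\ge(1+\gamma)^{-1/2}\delta$. Let $\gamma\to0$ and
$\delta\to\rho(Y)$.

2) Let $\cN^0\supset F(\M)$ be the given submodule, and assume
$0<\gamma<\rho(F(B))$. Put $Q=h(FF^*)$, where
$h(t)=\min(1,t/\gamma^2)$. Then $0\le Q\le1$, $Q(\cN)\subset\cN^0$ and
$\|F-QF\|\le\gamma$. Hence $Y=QF(B)$ satisfies
$\rho(Y)\ge\rho(F(B))-\gamma$. Apply Lemma~\ref{lem:seq} to $Y$ and put
$x_n=(1+\gamma)^{-1/2}Qc_n$. Since $\<Qc_n,x\>=\<c_n,Qx\>$ and
$Qx\in\cN^0$ for every $x\in\cN$, the sequence $(x_n)$ is admissible.
Taking $x\in F(B)$ in the same identity, we get from \eqref{eq:unif}
$$
\chi(F(B))\ge(1+\gamma)^{-1/2}\bigl(\rho(F(B))-\gamma\bigr).
$$
Now let $\gamma\to0$.
\end{proof}

\section{The case of a separable algebra of type I}\label{sec:sep}

The following lemma is valid for any $\A$ and will be used again in the
next section.

\begin{lem}\label{lem:tri}
Suppose that $T\in\bL^*(\cN)$ is not $\A$-compact, and let $\J$ be the
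ideal of $\bL^*(\cN)$ generated by $T$ and $\bK(\cN)$. Then at least one
of the following holds.
\begin{enumerate}[\rm(a)]
\item There are a positive $S\in\J$, a number $\eta>0$ and a chain of
ideals $(I_i)$ of $\A$ such that $\|S^{I_i}\|\ge\eta$ for all $i$, while
$S^I=0$ for $I=\overline{\bigcup I_i}$.
\item There are a positive $S\in\J$ and $\s\in\hA$ such that $S_\s$ is
not compact, while $(Sx)_\s$ is compact for all $x\in\cN$.
\item There is an ideal $I$ such that $\ess_I(T)>0$ and $\A/I$ is prime
and has no minimal projection.
\end{enumerate}
Case {\rm(c)} does not occur if $\A$ is of type~I.
\end{lem}

\begin{proof}
Put $\delta=\dist(T,\bK(\cN))>0$, and let $\mathcal I$ be the set of
ideals $I$ with $\ess_I(T)=\delta$. It contains $0$ but not $\A$. Given
an ideal $J\notin\mathcal I$, choose $k\in\bK(\cN)$ with
$r:=\|(T-k)^J\|<\delta$ and put $S=(|T-k|-r)_+\in\J$. Then
\begin{equation}\label{eq:S}
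S^J=0,\qquad \ess_I(S)=\delta-r>0\quad\text{for all }I\in\mathcal I.
\end{equation}
If the closure $J$ of the union of some chain in $\mathcal I$ is not in
$\mathcal I$, this gives (a). Otherwise $\mathcal I$ has a maximal
element $I$, by Zorn's lemma.

If $I=J_1\cap J_2$, then $\|R^I\|=\max(\|R^{J_1}\|,\|R^{J_2}\|)$ for all
$R$. Hence $\ess_I=\max(\ess_{J_1},\ess_{J_2})$, and by maximality one
of $J_1,J_2$ equals $I$. So $\A/I$ is prime. If it has no minimal
projection, we have (c).

If it has one, this projection generates an ideal $J/I$ isomorphic to
the algebra of compact operators on some Hilbert space. The isomorphism
extends to an irreducible representation $\s$ of $\A$, and $\ker\s=I$
because $\A/I$ is prime. Take $S$ as in \eqref{eq:S} for this $J$. Since
$\<Sx,Sx\>\in J$, all the operators $(Sx)_\s$ are compact. If $S_\s$
were compact, the strong convergence $(e_\lambda)_\s\to1$ would give
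$\ess_I(S)=\lim\|((1-e_\lambda)S)_\s\|=0$, contradicting \eqref{eq:S}.
So we have (b).

Finally, a non-zero quotient of a type~I algebra contains a non-zero
commutative hereditary subalgebra \cite[\S6.1]{Ped}. If the quotient is
prime, so is this subalgebra. It is therefore one-dimensional, and is
spanned by a minimal projection.
\end{proof}

In case (a) we have $\<Sx,Sx\>\in I$, so $\|(Sx)^{I_i}\|\to0$ along the
chain for every $x\in\cN$. Since $\theta_{y,x}S=\theta_{y,Sx}$, we
obtain for all $e\in\bK(\cN)$:
\begin{equation}\label{eq:eS}
\|(eS)^{I_i}\|\to0\ \text{ in case (a)},\qquad
(eS)_\s\text{ is compact in case (b)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{teo:sep}]
Necessity is contained in Proposition~\ref{prop:nec}. Assume that $F(B)$
is totally bounded for all $p_{X,\F}$. Call a bounded sequence
$\zeta_n\in\cN_{\s_n}$, where $\s_n\in\hA$, \emph{null} if
$\|x_{\s_n}^*\zeta_n\|\to0$ for all $x\in\cN$. Operators in $\bL^*(\cN)$
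take null sequences to null sequences. Hence the operators $R$ with
$\|R_{\s_n}\zeta_n\|\to0$ for every null sequence form an ideal $\J_0$,
and $\J_0\supset\bK(\cN)$.

We show that $T=FF^*$ belongs to $\J_0$. Let $(\zeta_n)$ be null, with
$\|\zeta_n\|\le1$. Take unit vectors $\xi_n\in H_{\s_n}$, with vector
states $\f_n$. By Lemma~\ref{lem:kap} there are $x_n$ in the unit ball
of $\cN$ with $\|(x_n)_{\s_n}\xi_n-\zeta_n\|<1/n$. Then
$$
\f_n(\<x_n,x\>\<x,x_n\>)=\|x_{\s_n}^*(x_n)_{\s_n}\xi_n\|^2\to0,
$$
so $((x_n),(\f_n))$ is weakly admissible. Now \eqref{eq:sup} and
\eqref{eq:unif} give $\|F_{\s_n}^*\zeta_n\|\to0$, as required.

Suppose that $T$ is not $\A$-compact. Then case (a) or (b) of
Lemma~\ref{lem:tri} holds, with $S\in\J_0$. In case (a), since $I$ is
separable, we may replace the chain by an increasing sequence $(I_n)$ of
its members with union dense in $I$. Choose $\s_n$ vanishing on $I_n$
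and unit vectors $\zeta_n$ with $\|S_{\s_n}^2\zeta_n\|\ge\eta^2/2$. In
case (b), put $\s_n=\s$ and choose an orthonormal sequence $(\zeta_n)$
with $\inf_n\|S_\s^2\zeta_n\|>0$. In both cases
$$
\|x_{\s_n}^*S_{\s_n}\zeta_n\|=\|(Sx)_{\s_n}^*\zeta_n\|\to0,
\qquad x\in\cN.
$$
So $(S_{\s_n}\zeta_n)$ is null, although
$\|S_{\s_n}^2\zeta_n\|\not\to0$. This contradicts $S\in\J_0$.
\end{proof}

Separability cannot be omitted from Theorem~\ref{teo:sep}, by Fufaev's
result on $C_0[0,\omega_1)$ \cite{F3}. The next example produces his
obstruction over a separable algebra, so the type~I assumption cannot be
omitted either.

\begin{ex}
Let $\A$ be the Cuntz algebra $\mathcal O_2$, with generating isometries
$s_1,s_2$. The map $(a_n)\mapsto\sum_{n\ge1}s_2^ns_1a_n$ embeds
$\ell_2(\A)$ as a proper Hilbert submodule of $\A$. By Kasparov's
stabilization theorem, every countably generated Hilbert $\A$-module
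embeds in the same way. So we can construct recursively modules
$\cN_\alpha\cong\A$, $\alpha<\omega_1$, such that $\cN_\alpha$ contains
the completion of $\bigcup_{\beta<\alpha}\cN_\beta$ as a proper
submodule.

Put $\cN=\bigcup_\alpha\cN_\alpha$. Every countable subset of $\cN$ lies
in some $\cN_\alpha$. Hence $\cN$ is complete and not countably
generated, and its identity operator is not $\A$-compact. Write
$\cN_\alpha=x_\alpha\A$ with $\<x_\alpha,x_\alpha\>=1$. Then
$\theta_{x_\alpha,x_\alpha}$ is an $\A$-compact projection onto
$\cN_\alpha$. If a seminorm makes the images of the unit ball under all
these projections totally bounded, it makes every countable subset of
the unit ball totally bounded, and hence the ball itself. So no system
of seminorms on $\cN$ gives a total boundedness criterion.
Theorem~\ref{teo:main} nevertheless applies to $\cN$.
\end{ex}

\section{The general case}\label{sec:gen}

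\begin{dfn}
A family of closed subspaces $E_\s\subset\cN_\s$, $\s\in\hA$, is
\emph{small} if $\dim E_\s\le\dim H_\s$ for all $\s$ (Hilbert
dimensions). An operator $R\in\bL^*(\cN)$ is \emph{tight} if, for every
small family,
$$
\lim_\lambda\,\sup_{\s\in\hA}
\bigl\|((1-e_\lambda)R)_\s|_{E_\s}\bigr\|=0.
$$
\end{dfn}

Tight operators form a closed subspace containing $\bK(\cN)$. It is a
right ideal, since $(\overline{R'_\s E_\s})$ is small whenever $(E_\s)$
is. It is a left ideal, since
$$
(1-e_\lambda)R'R=(1-e_\lambda)R'e_\mu R+(1-e_\lambda)R'(1-e_\mu)R
$$
and $R'e_\mu\in\bK(\cN)$. The same decomposition with $R'=1$ shows that
tightness does not depend on the approximate unit. Consequently, if $R$
is tight, so is $R^I$ for every ideal $I$.

\begin{proof}[Proof of Theorem \ref{teo:main}]
Necessity is contained in Proposition~\ref{prop:nec}. For sufficiency
put $T=FF^*$, and let $\J$ be the ideal generated by $T$ and
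$\bK(\cN)$. We pass through a chain of statements, using lemmas proved
below. Either version of the compactness hypothesis gives the first.

\medskip\noindent
\fbox{1} $F(B)$ is relatively $\tau_w$-compact. Moreover, $F(B)$ is
$(\cN,\cN)$-totally bounded or $\A$ has no non-zero finite-dimensional
ideal.

\begin{quote}
Apply Lemma~\ref{lem:tight}, and then Lemmas~\ref{lem:open} and
\ref{lem:nonopen}.
\end{quote}

\noindent
\fbox{2} $T$ is tight, and $T_\pi$ is compact for every
finite-dimensional $\pi\in\hA$.

\begin{quote}
The operators with these two properties form an ideal containing
$\bK(\cN)$.
\end{quote}

\noindent
\fbox{3} Every $S\in\J$ is tight, and $S_\pi$ is compact for every
finite-dimensional $\pi\in\hA$.

\begin{quote}
Suppose that case (a) of Lemma~\ref{lem:tri} holds. For each $\s$ with
$\|S_\s\|>\eta/2$ take a unit vector $\zeta_\s$ with
$\|S_\s\zeta_\s\|>\eta/2$. The lines $\C\zeta_\s$, with zero subspaces
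for the other $\s$, form a small family. So there is $e\in\bK(\cN)$ with
$\|(eS)_\s\zeta_\s\|>\eta/4$ for all these $\s$. Each $I_i$ is
annihilated by one of them. Thus $\|(eS)^{I_i}\|>\eta/4$ for all $i$,
contradicting \eqref{eq:eS}.

Suppose that case (b) holds. Then $H_\s$ is infinite-dimensional, by
\fbox{3}. Choose a separable infinite-dimensional closed subspace
$E\subset\cN_\s$ on which $S_\s$ is bounded below. By tightness,
$S_\s|_E$ is the norm limit of the operators $(e_\lambda S)_\s|_E$.
These are compact by \eqref{eq:eS}, which is impossible.
\end{quote}

\noindent
\fbox{4} Either $T$ is $\A$-compact, or case (c) of Lemma~\ref{lem:tri}
holds.

\begin{quote}
Case (c) does not occur under (ii). Under (i) or (iii) it is excluded by
Lemma~\ref{lem:last}, applied to the tight operator $T^I$ over $\A/I$.
\end{quote}

\noindent
\fbox{5} $T$ is $\A$-compact, and hence so is $F$.
\end{proof}

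\begin{lem}\label{lem:tight}
If $F(B)$ is relatively $\tau_w$-compact in $\tN$, then $T=FF^*$ is
tight.
\end{lem}

\begin{proof}
Let $(E_\s)$ be small. Choose partial isometries $v_\s:H_\s\to\M_\s$
whose images contain $F_\s^*E_\s$, and take $u_\nu\in B$ as in
Lemma~\ref{lem:kap}. Passing to a subnet, we may assume that
$Fu_\nu\to z\in\tN$ in $\tau_w$. For $y\in\cN$ the operators
$\s(\<y,Fu_\nu\>)$ converge in the weak operator topology both to
$y_\s^*z_\s$ and to $y_\s^*F_\s v_\s$. Hence $z_\s=F_\s v_\s$ for all
$\s\in\hA$. On $E_\s$ we have
$T_\s=F_\s v_\s v_\s^*F_\s^*=z_\s v_\s^*F_\s^*$. Therefore
$$
\sup_\s\bigl\|((1-e_\lambda)T)_\s|_{E_\s}\bigr\|
\le\|(1-e_\lambda)z\|\,\|F\|\to0.\qedhere
$$
\end{proof}

\begin{lem}\label{lem:open}
Let $\pi\in\hA$ be finite-dimensional, with $\{\pi\}$ open. Then $\A$
has a non-zero finite-dimensional ideal. If $F(B)$ is
$(\cN,\cN)$-totally bounded, then $F_\pi$ is compact.
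\end{lem}

\begin{proof}
The ideal $J$ with spectrum $\{\pi\}$ is mapped isomorphically onto
$\mathcal B(H_\pi)$. Let $q\in J$ correspond to the projection onto
$\C\xi$, where $\xi$ is a unit vector with vector state $\f$. For
$x,y\in\cN q$ we have $\<x,y\>=\f(\<x,y\>)q$. So $x\mapsto x_\pi\xi$ is
an isometry of the Hilbert space $\cN q$ onto $\cN_\pi$.

Thus any orthonormal sequence in $\cN_\pi$ has the form
$\zeta_i=(x_i)_\pi\xi$ with $\<x_i,x_j\>=\delta_{ij}q$. The operators
$\theta_{x_i,x_i}$ are mutually orthogonal projections. The partial sums
of $\sum_i\<x,x_i\>\<x_i,x\>$ increase, are bounded by $\<x,x\>$ and lie
in the finite-dimensional algebra $J$. Hence $(x_i)$ is admissible. By
\eqref{eq:sup} and \eqref{eq:unif}, $\|F_\pi^*\zeta_i\|\to0$. So
$F_\pi^*$ is compact.
\end{proof}

For $U\subset\hA$ consider the cardinal $m(U)=\sum_{\s\in U}\dim H_\s$.
The next lemma is an instance of the classical disjoint refinement
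argument.

\begin{lem}\label{lem:sel}
Let $\kappa$ be infinite, and let $(U_t)$ be a family of at most
$\kappa$ subsets of $\hA$ with $m(U_t)\ge\kappa$. For each $t$ and each
$\s\in U_t$ let a vector $\zeta_{t,\s}\in\cN_\s$ of norm at most one be
given. Then one can choose $\s_t\in U_t$ so that, for every tight $R$,
$$
\lim_\lambda\,\sup_t\|((1-e_\lambda)R)_{\s_t}\zeta_{t,\s_t}\|=0.
$$
\end{lem}

\begin{proof}
Well-order the indices in type at most $\kappa$. Choose recursively
distinct pairs $(\s_t,\xi_t)$, where $\s_t\in U_t$ and $\xi_t$ belongs
to a fixed orthonormal basis of $H_{\s_t}$. This is possible because
fewer than $\kappa$ pairs have been used at each stage. Every $\s$ is
chosen at most $\dim H_\s$ times. So the closed spans $E_\s$ of the sets
$\{\zeta_{t,\s}:\s_t=\s\}$ form a small family.
\end{proof}

\begin{lem}\label{lem:nonopen}
Let $\pi\in\hA$ be finite-dimensional, with $\{\pi\}$ not open. If $T$
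is tight, then $T_\pi$ is compact.
\end{lem}

\begin{proof}
Choose an open neighbourhood $U$ of $\pi$ for which
$\kappa=m(U\setminus\{\pi\})$ is minimal. Finite-dimensional points of
$\hA$ are closed and $\{\pi\}$ is not open, so $\kappa$ is infinite. Let
$J$ be the ideal with spectrum $U$. Then $I=J\cap\ker\pi$ has spectrum
$U\setminus\{\pi\}$.

We first show that $I$ is generated as a right ideal by at most $\kappa$
elements. Choose dense subsets of the unit spheres of the spaces $H_\s$,
$\s\in U\setminus\{\pi\}$, with $\kappa$ vectors in total. For each
chosen $\xi\in H_\s$ take a positive contraction $a_\xi\in I$ with
$\|\s(a_\xi)\xi\|>1/2$. By density, no unit vector of these spaces is
annihilated by all the $a_\xi$. But every proper closed one-sided ideal
of $I$ is annihilated by a pure state of $I$ \cite[2.9.5]{Dix}. So the
$a_\xi$ generate $I$. By Lemma~\ref{lem:gen}, applied to $I\subset\A$,
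the ideal $I$ has an approximate unit $(f_s)_{s\in\Sigma}$ with
$|\Sigma|\le\kappa$.

Fix a unit vector $\xi_0\in H_\pi$, with vector state $\f$. Take a
positive contraction $b\in J$ such that $\pi(b)$ is the projection onto
$\C\xi_0$, and put $c_s=b(1-f_s)$. For $a\in\A$ we have
$bab-\f(a)b^2\in I$. Hence
$$
\delta_s(a):=\|c_s^*ac_s-\f(a)c_s^*c_s\|\to0.
$$
Put $U_s=\{\s\ne\pi:\|\s(c_s)\|>1/2\}$. Since $\|\pi(c_s)\|=1$, the set
$U_s\cup\{\pi\}$ is an open neighbourhood of $\pi$, so
$m(U_s)\ge\kappa$. For $\s\in U_s$ take a unit vector $\xi$ with
$\|\s(c_s)\xi\|>1/2$, and let $\xi_{s,\s}$ be the normalization of
$\s(c_s)\xi$. Its vector state $\f_{s,\s}$ satisfies
\begin{equation}\label{eq:near}
|\f_{s,\s}(a)-\f(a)|\le4\delta_s(a),\qquad a\in\A.
\end{equation}

Let $(\zeta_k)$ be an orthonormal sequence in $\cN_\pi$. Choose $y_k$ in
the unit ball of $\cN$ with $\|(y_k)_\pi\xi_0-\zeta_k\|<1/k$. Apply
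Lemma~\ref{lem:sel} to the indices $t=(s,k)$, the sets $U_s$ and the
vectors $(y_k)_\s\xi_{s,\s}$. Given $\e>0$, we obtain $e=e_\lambda$ such
that the elements $a_k=\<(1-e)Ty_k,(1-e)Ty_k\>$ satisfy
$$
\f_{s,\s_{s,k}}(a_k)\le\e^2\qquad\text{for all }s,k.
$$
Passing to the limit in $s$ and using \eqref{eq:near}, we get
$\f(a_k)\le\e^2$. Thus $\|(1-e_\pi)T_\pi\zeta_k\|\le\e+\|T\|/k$. The
operator $e_\pi$ is compact because $\dim H_\pi<\infty$, so
$\limsup_k\|T_\pi\zeta_k\|\le\e$. Hence $T_\pi$ takes every orthonormal
sequence to a sequence tending to zero in norm, and is compact.
\end{proof}

\begin{lem}\label{lem:cantor}
If $\A$ has no minimal projection, then $m(U)\ge\cc$ for every non-empty
open $U\subset\hA$.
\end{lem}

\begin{proof}
We use a standard Cantor scheme. Let $J$ be the ideal with spectrum $U$.
Every non-zero hereditary subalgebra of $J$ has dimension greater than
one, so it contains two orthogonal positive elements of norm one.

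Put $C_\emptyset=J$. Given a non-zero hereditary subalgebra $C_w$, where
$w$ is a finite binary word, choose such elements $h_0,h_1\in C_w$. For
$i=0,1$ put $a_{wi}=\min(2h_i,1)$, and let $C_{wi}$ be the hereditary
subalgebra generated by $(h_i-1/2)_+$. Then $a_{w0}a_{w1}=0$, and
$a_{wi}$ acts as a unit on $C_{wi}$.

For an infinite binary word $\beta$, the elements $a_{\beta|n}$ have
norm one and decrease with $n$. So the positive functionals on $J$ of
norm at most one that equal $1$ on all $a_{\beta|n}$ form a non-empty
weak$^*$ compact face. An extreme point of this face is a pure state. It
gives a unit vector $\xi_\beta\in\bigoplus_{\s\in U}H_\s$ fixed by all
$a_{\beta|n}$. The $\cc$ vectors $\xi_\beta$ are mutually orthogonal.
\end{proof}

\begin{lem}\label{lem:last}
Suppose that $\A$ has no minimal projection and that $T\ge0$ is tight.
If $T(\cN)$ lies in a submodule with at most $\cc$ generators, or if
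$\A$ is separable, then $T$ is $\A$-compact.
\end{lem}

\begin{proof}
First let $T(\cN)\subset\cN^0$, where $\cN^0$ has at most $\cc$
generators, and take $(f_s)$ from Lemma~\ref{lem:gen}. Suppose that
$\delta=\dist(T^2,\bK(\cN))>0$. The open sets
$$
U_s=\{\s\in\hA:\|((1-f_s)T^2)_\s\|>\delta/2\}
$$
are non-empty. By Lemmas~\ref{lem:cantor} and \ref{lem:sel} there are
$\s_s\in U_s$, unit vectors $\zeta_s\in\cN_{\s_s}$ and $e\in\bK(\cN)$
such that, for all $s$,
$$
\|((1-f_s)T^2)_{\s_s}\zeta_s\|>\delta/2,\qquad
\|(T(1-e)T)_{\s_s}\zeta_s\|<\delta/4.
$$
Hence $\|(1-f_s)TeT\|>\delta/4$ for all $s$. However, $Te$ is a limit of
sums of operators $\theta_{Tx,y}$ with $Tx\in\cN^0$, so
$\|(1-f_s)Te\|\to0$. This contradiction shows that $T^2$ is
$\A$-compact, and hence so is $T$.

Now let $\A$ be separable. Take a maximal family of non-zero, pairwise
orthogonal elements $y_t=Tv_t$ of $T(\cN)$, scaled so that
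$\|v_t\|\le1$. By maximality, the linear map $y\mapsto(\<y_t,y\>)_t$ is
injective on $T(\cN)$. If the family is countable, then
$|T(\cN)|\le|\A|^{\aleph_0}=\cc$, and the first case applies.

Otherwise pass to a subfamily of cardinality $\aleph_1$ on which
$\|y_t\|>\eta$ for some $\eta>0$. For $\s$ in the non-empty open set
$U_t=\{\s:\|(y_t)_\s\|>\eta\}$ take a unit vector $\xi_{t,\s}$ with
$\|(y_t)_\s\xi_{t,\s}\|>\eta$. Lemmas~\ref{lem:cantor} and
\ref{lem:sel}, applied to the vectors $(v_t)_\s\xi_{t,\s}$, give
$\s_t\in U_t$ and $e\in\bK(\cN)$ with
$\|((1-e)y_t)_{\s_t}\xi_{t,\s_t}\|<\eta$ for all $t$. In particular,
$ey_t\ne0$ for all $t$.

On the other hand, by orthogonality all finite sums of the operators
$\theta_{y_t,y_t}$ are at most $\|T\|^2$. So, for a faithful state
$\psi$ on $\A$ and any $x\in\cN$,
$$
\sum_t\psi(\<x,y_t\>\<y_t,x\>)\le\|T\|^2\|x\|^2.
$$
Thus $x$ is orthogonal to all but countably many $y_t$. Since $e$ is the
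limit of a sequence of finite sums of operators $\theta_{x',x}$, we get
$ey_t=0$ for all but countably many $t$. This contradiction completes
the proof.
\end{proof}

\end{document}
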